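\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\begin{document}
\title{\bf Negative mass shift and its optimal bounds for a partially reflecting moving mirror}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the sign and the range of the vacuum mass shift $\mu$ of a mirror in 1+1 dimensions, modelled by a delta potential of strength $a$. Whenever a non-uniform motion ends in a uniform one, $\mu$ is negative at all late times. Over all trajectories it takes exactly the values $\mu>-ca$, where $c\approx0.00754$ is given explicitly in terms of Dawson's function. Its integral over any proper time interval exceeds $-C\hbar$, with an optimal constant $C\approx0.0227$ independent of $a$. We also find the optimal bound for every bounded non-increasing sampling function of compact support.
\end{abstract}

\section{Introduction}\label{one}

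A partially reflecting mirror stores part of the energy of the vacuum fluctuations which it scatters, and this energy adds to its mass. Jaekel and Reynaud \cite{jr} showed that for a pointlike mirror the addition is proportional to the square of the field at the mirror's position. It is formally positive, but its mean value diverges. Barton and Calogeracos \cite{bc} analysed the self-mass of such a mirror in non-relativistic motion.

Nicolaevici \cite{mass} used the exact quantization of the model \cite{rad} to obtain the renormalized mass shift $\mu(\tau)$ on an arbitrary trajectory, normalized to zero for uniform motion. He found it non-negative to leading order for slowly varying motions, and positive shortly after a jump in the velocity. He left open whether $\mu$ can be negative, and observed that this could lead to a negative total mass. Later studies of delta-type mirrors, such as \cite{hawking,fgm,at}, deal mainly with radiation and dissipation. We know of no answer to the question in the literature.

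Our results, all non-perturbative, are the following. The strength of the mirror's potential is denoted by $a$.

\medskip
\noindent{\bf (A)} {\it On every non-uniform trajectory which is eventually uniform, $\mu(\tau)<0$ for all sufficiently large $\tau$.} The asymptotic form is eq.~(\ref{late}).

\medskip
\noindent{\bf (B)} {\it For $0\le\kappa\le1$, the average of $\mu$ over the past with weight $e^{\kappa a\tau/2}$ is non-negative on every trajectory. This fails for each $\kappa>1$.}

\medskip
\noindent{\bf (C)} {\it The set of all possible values of $\mu$ is the open interval $(-ca,\infty)$, with $c\approx0.00754$ given by eq.~(\ref{c}).}

\medskip
\noindent{\bf (D)} {\it For all trajectories and all $\tau_1<\tau_2$ one has $\int_{\tau_1}^{\tau_2}\mu\,d\tau>-C$, with $C\approx0.0227$ given by eq.~(\ref{C}). No smaller constant will do.} More generally, eq.~(\ref{general}) is the optimal bound for any bounded non-increasing sampling function of compact support.

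\medskip
Statements (B)--(D) resemble the quantum inequalities for the energy density initiated by Ford \cite{ford}, whose optimal two-dimensional form is due to Flanagan \cite{flanagan}, and the quantum interest effect \cite{fr,ft}. In those inequalities the worldline is fixed and one minimizes over states. Here the incoming state is the vacuum and one minimizes over worldlines, so a different method is needed.

In Sec.~\ref{two} we recall the model and put the mass shift in a geometrical form. Statements (A) and (B) are derived in Sec.~\ref{three}. In Sec.~\ref{four} we reduce the lower bounds to a minimum problem and solve it. Section~\ref{five} contains the proofs of (C) and (D), and Sec.~\ref{six} some physical consequences.

\section{The mirror model}\label{two}

The action is\footnote{We set $\hbar$ and the speed of light equal to one, and write $z^\pm=z^0\pm z^1$.}
\begin{equation}
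S=\frac12\int d^2z\,\partial_\mu\phi\,\partial^\mu\phi-\int d\tau\Big[m+\frac a2\,\phi^2(z(\tau))\Big],\qquad a>0,
\end{equation}
and the mass shift operator is $\frac a2\phi^2(z(\tau))$ \cite{jr,mass}. We use the dimensionless proper time $s=a\tau/2$ and describe the trajectory by its rapidity $\theta(s)$, so that $dz^\pm/d\tau=e^{\pm\theta}$. As in \cite{mass}, the motion is uniform before some instant and the field is in the in-vacuum. We allow $\theta$ to be piecewise continuous, with finite jumps. The optimality statements will be proved using smooth trajectories only.

Let $q(s)$ and $q_{in}(s)$ be the field and the incoming field on the mirror. The retarded Green function equals $1/2$ inside the light cone, so the field equation gives $q(s)+\int_{-\infty}^sq(s')\,ds'=q_{in}(s)$. The solution is
\begin{equation}
q(s)=q_{in}(s)-\int q_{in}(s-u)\,d\nu(u),\qquad d\nu(u)=e^{-u}du\quad(u>0).
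\label{q}
\end{equation}
The symmetrized vacuum two point function of $q_{in}$ is $-\frac1{2\pi}\ln\sigma(s,s')$, where $\sigma$ is $a/2$ times the Minkowski distance between the two points. An additive infrared constant drops out of eq.~(\ref{q}), whose total weight is zero. For $s'<s$,
\begin{equation}
\sigma^2(s,s')=\int_{s'}^se^{\theta}\int_{s'}^se^{-\theta}
=\int_{s'}^s\!\int_{s'}^s\cosh\big(\theta(s_1)-\theta(s_2)\big)\,ds_1ds_2 .
\label{sigma}
\end{equation}
Subtracting the uniform motion value replaces $\ln\sigma$ by
\begin{equation}
k(s,s')=\ln\frac{\sigma(s,s')}{|s-s'|},\qquad 0\le k(s,s')\le\sup_{[s',s]}|\theta| .
\label{k}
\end{equation}
For $s\ne s'$, $k$ vanishes only if the motion between the two points is uniform. On a smooth trajectory it tends to zero at coincidence. Hence $\mu=\frac a{4\pi}F$, with
\begin{equation}
F(s)=2\int k(s,s-u)\,d\nu(u)-\iint k(s-u,s-v)\,d\nu(u)\,d\nu(v).
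\label{F}
\end{equation}
This is the mass shift of Ref.~\cite{mass}.\footnote{The integrals $\mu_1$, $\mu_2$ printed there add up to the renormalized $\langle\phi^2\rangle$ and must be multiplied by $a/2$. Our normalization is that of the uniform motion value $\mu_0$ and of the velocity jump formula in that paper.} Everything below follows from eq.~(\ref{F}). Restricting the double integral to $u<v$ by symmetry, we can also write
\begin{equation}
F(s)=2G(s)-2\int_0^\infty e^{-2u}G(s-u)\,du,\qquad G(s)=\int k(s,s-u)\,d\nu(u)\ge0 .
\label{FG}
\end{equation}
Note that $G(s)>0$ unless the whole motion before $s$ is uniform.

\section{Sign of $\mu(\tau)$}\label{three}

Consider a non-uniform trajectory which is uniform for $s>0$. We work in the final rest frame, so that $\theta=0$ for $s>0$. Put $f_\pm(u)=\int_{-u}^0e^{\pm\theta}$. Since $\theta$ is bounded, both functions lie between two positive multiples of $u$. For $y\ge0$, eqs.~(\ref{sigma}) and (\ref{FG}) give
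\begin{equation}
G(y)=e^{-y}H(y),\qquad H(y)=\frac12\sum_\pm\int\ln\frac{y+f_\pm(u)}{y+u}\,d\nu(u).
\end{equation}
Differentiation of eq.~(\ref{FG}) shows that $(e^{2s}F)'=2e^sH'$ for $s>0$. Therefore
\begin{equation}
F(s)=e^{-2s}F(0)+2e^{-2s}\int_0^se^yH'(y)\,dy,
\label{FH}
\end{equation}
where
\begin{equation}
H'(y)=-\frac12\sum_\pm\int\frac{f_\pm(u)-u}{(y+f_\pm(u))(y+u)}\,d\nu(u).
\end{equation}
At $y=0$ this function has at most a logarithmic singularity. For large $y$, replacing the reciprocal of the denominator by $y^{-2}$ changes it by at most $(f_\pm+u)/y^3$. It follows that $H'(y)=-\Gamma y^{-2}+O(y^{-3})$, with
\begin{equation}
\Gamma=\frac12\int(f_++f_--2u)\,d\nu(u)=\int\big[\cosh\theta(-u)-1\big]\,d\nu(u)>0 .
\end{equation}
Equation~(\ref{FH}) then gives $F=-2\Gamma e^{-s}s^{-2}\,[1+O(1/s)]$, that is,
\begin{equation}
\mu(\tau)=-\frac{2\Gamma}{\pi a}\,\frac{e^{-a\tau/2}}{\tau^2}\Big[1+O\Big(\frac1{a\tau}\Big)\Big],\qquad\tau\to\infty .
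\label{late}
\end{equation}
This proves (A). The coefficient $\Gamma$ is the mean excess of the Lorentz factor over unity, measured in the final rest frame. For a single velocity jump at $\tau=0$ it is $\gamma_{rel}-1$, with $\gamma_{rel}$ the relative Lorentz factor. Thus the very example for which a positive shift was found in \cite{mass} changes sign later on.

We turn to averages over the past, for an arbitrary trajectory. For $0\le\kappa\le1$ we insert eq.~(\ref{FG}) and exchange the integrations:
\begin{equation}
\int_0^\infty e^{-\kappa u}F(s-u)\,du=\frac2{2-\kappa}\int_0^\infty\big[(1-\kappa)e^{-\kappa u}+e^{-2u}\big]\,G(s-u)\,du .
\label{avg}
\end{equation}
The right side is non-negative, and vanishes only if the motion before $s$ is uniform. For $\kappa>1$, on the other hand, eq.~(\ref{late}) shows that $\int_{-\infty}^se^{\kappa s'}F(s')\,ds'\to-\infty$ on every trajectory covered by (A). This proves (B).

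\section{Mass shift and logarithmic energy}\label{four}

Let $\omega$ be a probability measure on a bounded interval $[0,L]$. We shall minimize over all trajectories the quantity
\begin{equation}
E_\omega=2\iint k(y,-u)\,d\omega(y)\,d\nu(u)-\iint k(-u,-v)\,d\nu(u)\,d\nu(v).
\label{E}
\end{equation}
For the point mass $\omega=\delta_0$ this is $F(0)$. Other choices of $\omega$ will describe time averages.

The answer involves Dawson's function \cite{as},
\begin{equation}
D(p)=e^{-p^2}\int_0^pe^{r^2}dr,\qquad D'=1-2pD,\qquad D=\frac1{2p}+O(p^{-3})\quad(p\to\infty).
\end{equation}
At any zero of $D'$ on $p>0$ one has $D''=-2D<0$. Hence $D$ increases up to a single maximum, at $p_0\approx0.924139$, and decreases afterwards. For $t>0$ define
\begin{equation}
h(t)=\int\frac{d\omega(y)}{\sqrt{t+y}}-2D(\sqrt t\,),\qquad B_\omega=\int_0^\infty h_-^2(t)\,dt,
\label{h}
\end{equation}
where $h_\pm=\max(\pm h,0)$.

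The function $h$ is positive near $t=0$ and strictly decreasing on $(0,p_0^2]$. It also obeys $h(t)\le D'(\sqrt t\,)/\sqrt t$, so it is non-positive at $p_0^2$ and negative beyond. Consequently $h$ has exactly one zero $b\in(0,p_0^2]$. It is positive and decreasing on $(0,b)$, and negative on $(b,\infty)$. Since $h=O(t^{-3/2})$ at infinity, $0<B_\omega<\infty$.

The result of this section is
\begin{equation}
E_\omega>-B_\omega\ \ \text{on every trajectory},\qquad\inf E_\omega=-B_\omega .
\label{main}
\end{equation}
Moreover, the infimum is approached by smooth trajectories which are at rest in the far past and for $s\ge0$. The proof has five steps.

\medskip
\noindent{\it (i) Reduction to one function.} Let $f(u)=\sigma(0,-u)$. The reverse triangle inequality of Minkowski space gives, for $y\ge0$ and $0\le u<v$,
\begin{equation}
\sigma(y,-u)\ge y+f(u),\qquad f(v)-f(u)\ge\sigma(-u,-v)\ge v-u .
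\label{triangle}
\end{equation}
The two terms in eq.~(\ref{E}) have opposite signs, so these inequalities work in the same direction. We get $E_\omega\ge J[f]$, where
\begin{equation}
J[f]=2\iint\ln\frac{y+f(u)}{y+u}\,d\omega(y)\,d\nu(u)-\iint\ln\frac{f(u)-f(v)}{u-v}\,d\nu(u)\,d\nu(v).
\label{J}
\end{equation}
If the motion for $s<0$ is not uniform, the points with proper times $0,-u,-v$ are non-collinear for an open set of $(u,v)$, and then $E_\omega>J[f]$. If it is uniform, $J[f]=0$. The first part of eq.~(\ref{main}) will therefore follow from $J[f]\ge-B_\omega$.

Let $\rho$ be the image of $\nu$ under $f$. Its tail is
\begin{equation}
T(x)=\rho([x,\infty))=e^{-f^{-1}(x)}\ge e^{-x}.
\label{tail}
\end{equation}
By eq.~(\ref{triangle}), its density $-T'$ is at most $T$. As $f(u)/u$ is bounded, this density decays exponentially. In steps (ii) and (iii) we use only eq.~(\ref{tail}) and the weaker bound
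\begin{equation}
0\le-T'(x)\le\text{const}\cdot(1+x)^{-3/2}.
\label{decay}
\end{equation}

Put $\eta=\rho-\nu$, and let $\check\omega$ be the reflection of $\omega$ onto $[-L,0]$. Then eq.~(\ref{J}) reads
\begin{equation}
J=\langle\eta,\eta\rangle+2\langle\eta,\nu-\check\omega\rangle,\qquad
\langle\eta,\xi\rangle=-\iint\ln|x-x'|\,d\eta(x)\,d\xi(x').
\label{Jenergy}
\end{equation}
All these integrals converge absolutely. We have arrived at a constrained minimum problem for a logarithmic energy.\footnote{Problems of this kind with an upper bound on the measure are well known in potential theory \cite{ds}. Our constraint is on its tail. The factorization of potential kernels into Abel operators, used next, is a classical device for mixed boundary value problems \cite{sneddon}.}

\medskip
\noindent{\it (ii) Factorization.} For a measure or a function $\xi$, define the Abel transform
\begin{equation}
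A\xi(t)=\int_{x<t}\frac{d\xi(x)}{\sqrt{t-x}},\qquad\text{so that}\qquad AA\xi(t)=\pi\,\xi((-\infty,t)).
\label{abel}
\end{equation}
For $\xi=\eta$, $\nu$ or $\check\omega$ we claim that
\begin{equation}
\langle\eta,\xi\rangle=\lim_{R\to\infty}\int_0^RA\eta(t)\,A\xi(t)\,dt .
\label{factor}
\end{equation}
Indeed, for distinct $x,x'<R$,
\begin{equation}
\begin{split}
\int_{\max(x,x')}^R\frac{dt}{\sqrt{(t-x)(t-x')}}&=-\ln|x-x'|+\ln4R+r_R(x,x'),\\
r_R(x,x')&=2\ln\frac{\sqrt{1-x/R}+\sqrt{1-x'/R}}2 .
\end{split}
\end{equation}
We integrate this against $d\eta(x)\,d\xi(x')$ over $x,x'<R$. The left side gives the integral in eq.~(\ref{factor}), and the first term on the right tends to $\langle\eta,\xi\rangle$. Since $\eta$ has total mass zero, eq.~(\ref{decay}) shows that the second term contributes $O(R^{-1/2}\ln R)$. For $x\le R/2$, the term $r_R$ is uniformly bounded and tends to zero pointwise. For $R/2<x<R$ it is bounded in modulus by $\text{const}+|\ln(1-x/R)|$, and contributes $O(R^{-1/2})$. This proves the claim.

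Now $A\nu(t)=2D(\sqrt t\,)$, so that $h=A(\check\omega-\nu)$. Let $g=-A\eta$. Equation~(\ref{factor}) with $\xi=\eta$ shows that $g$ is square integrable, and eq.~(\ref{Jenergy}) becomes $J=\int_0^\infty(g^2+2gh)\,dt$. Equivalently,
\begin{equation}
J+B_\omega=\int_0^bg^2\,dt+2\int_0^bgh\,dt+\int_b^\infty(g+h)^2\,dt .
\label{squares}
\end{equation}

\medskip
\noindent{\it (iii) The lower bound.} Exchanging integrations and using eq.~(\ref{tail}), we find
\begin{equation}
\Phi(t)\equiv\int_0^tg(t')\,dt'=\int_0^t\frac{T(x)-e^{-x}}{\sqrt{t-x}}\,dx\ge0 .
\label{Phi}
\end{equation}
Near $t=0$ one has $\Phi=O(t^{3/2})$ and $h=O(t^{-1/2})$, while $h(b)=0$. Integration by parts thus gives
\begin{equation}
\int_0^bgh\,dt=-\int_0^b\Phi\,h'\,dt\ge0,
\end{equation}
because $h$ decreases on $(0,b)$. All three terms in eq.~(\ref{squares}) are non-negative, and $J\ge-B_\omega$.

\medskip
\noindent{\it (iv) The minimizing function.} By eq.~(\ref{squares}), equality holds if $g=h_-$. We show that this is realized by a function $f_*$ with $f_*'\ge1$.

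Extend $h$ to $t<0$ by the formula $h=A(\check\omega-\nu)$. There it is non-negative and integrable, and it vanishes for $t<-L$. By eq.~(\ref{abel}), $Ah(x)=\pi e^{-x}$ for $x>0$. Define, for $x>0$,
\begin{equation}
T_*(x)=e^{-x}+\frac1\pi Ah_-(x)=\frac1\pi Ah_+(x).
\label{Tstar}
\end{equation}
The function $h_-$ is locally Lipschitz and vanishes for $t\le b$. The first expression therefore shows that $T_*$ is continuously differentiable and equals $e^{-x}$ on $(0,b]$. For $x>b$ the second expression reads
\begin{equation}
T_*(x)=\frac1\pi\int_{-L}^b\frac{h(t)\,dt}{\sqrt{x-t}},
\end{equation}
with a non-negative numerator. Hence $T_*$ is positive, decreases to zero and obeys eq.~(\ref{decay}). The Cauchy--Schwarz inequality also gives $T_*'^{\,2}\le\frac13T_*T_*''$ for $x>b$. It follows that $-T_*'/T_*$, which equals one at $x=b$, is positive and decreasing beyond that point.

Let $f_*$ be the inverse function of $-\ln T_*$. We have just shown that it is continuously differentiable on $[0,\infty)$, with $f_*'\ge1$ and $f_*(u)=u$ for $u\le b$. Equations~(\ref{Phi}), (\ref{Tstar}) and (\ref{abel}) give $\Phi=\frac1\pi AAh_-=\int_0^th_-$. Thus $g=h_-$, and $J[f_*]=-B_\omega$.

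\medskip
\noindent{\it (v) Approximation by trajectories.} Let $f_n=f_*$ on $[0,n]$, and continue it with unit slope. The two integrands in eq.~(\ref{J}) are non-negative and increase with $n$ to those of $f_*$, whose integrals are finite. Hence $J[f_n]\to-B_\omega$.

For fixed $n$ we use a zigzag, in the manner of Young \cite{young}. Take
\begin{equation}
\theta_j(-u)=\operatorname{arccosh}f_n'(u)\;\operatorname{sgn}\sin(ju),\qquad b<u<n,
\label{zigzag}
\end{equation}
and $\theta_j=0$ elsewhere. Then $e^{\pm\theta_j}=f_n'\pm(f_n'^{\,2}-1)^{1/2}\operatorname{sgn}\sin(ju)$. As $j\to\infty$, the integral of the oscillating term over any interval tends to zero. By eq.~(\ref{sigma}),
\begin{equation}
\sigma(y,-u)\to y+f_n(u),\qquad\sigma(-u,-v)\to|f_n(u)-f_n(v)| .
\end{equation}
The bound in eq.~(\ref{k}) is uniform in $j$, so dominated convergence gives $E_\omega\to J[f_n]$.

Finally, convolve $\theta_j$ with a smooth non-negative kernel of unit integral supported in $(-\epsilon,\epsilon)$, $\epsilon<b$. The result is smooth, has compact support in $s<0$ and obeys the same bound. It converges to $\theta_j$ in $L^1$ as $\epsilon\to0$, so $E_\omega$ converges as well. This completes the proof of eq.~(\ref{main}).

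\section{Optimal lower bounds for $\mu(\tau)$}\label{five}

Take first $\omega=\delta_0$. Then $h(t)=D'(\sqrt t\,)/\sqrt t$ and $b=p_0^2$. The origin of proper time is arbitrary, so eq.~(\ref{main}) gives the optimal bound
\begin{equation}
\mu(\tau)>-ca,\qquad c=\frac1{2\pi}\int_{p_0}^\infty\frac{D'(p)^2}p\,dp\approx0.00754 .
\label{c}
\end{equation}
For the decimal value\footnote{Decimal values are given for orientation. None is used in a proof.} one can use $D'^2/p=1/p-2D-(D^2)'$ and $2\int_0^pD=\ln2p+\gamma_E/2+o(1)$, with $\gamma_E$ Euler's constant. These yield
\begin{equation}
2\pi c=\frac1{4p_0^2}-\ln2p_0-\frac{\gamma_E}2+\sum_{n=0}^\infty\frac{(-2)^n\,p_0^{2n+2}}{(n+1)\,(2n+1)!!}\approx0.04737 .
\end{equation}

There is no upper bound. Since $f(u)f(v)/|f(u)-f(v)|\ge f(\min(u,v))$, step (i) implies
\begin{equation}
F(0)\ge\iint\ln f(\min(u,v))\,d\nu(u)\,d\nu(v)-\text{const},
\label{upper}
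\end{equation}
with a constant independent of the trajectory. Choose a smooth $\theta$ which is not constant for $s<0$, and replace it by $\lambda\theta$. By eq.~(\ref{sigma}), $f(u)$ is non-decreasing in $\lambda>0$, and for large enough $u$ it diverges as $\lambda\to\infty$. The right side of eq.~(\ref{upper}) then diverges by monotone convergence. For any $\theta$, the value $F(0)$ is continuous in $\lambda$ and vanishes at $\lambda=0$. All intermediate values, positive or negative, are therefore taken, and (C) is proved.

Consider next a sampling function $w(s)\ge0$ on $s\ge0$. We assume it bounded, non-increasing, of compact support and with non-zero integral. Define
\begin{equation}
W(y)=2w(y)-2\int_0^\infty e^{-2u}w(y+u)\,du,\qquad N=2\int_0^\infty e^{-2s}w(s)\,ds .
\end{equation}
Monotonicity gives $W\ge w\ge0$, and an exchange of integrations gives $\int_0^\infty We^{-y}dy=N$. Thus
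\begin{equation}
d\omega(y)=N^{-1}W(y)\,e^{-y}\,dy
\label{omega}
\end{equation}
is a probability measure of compact support. From eq.~(\ref{FG}) we obtain
\begin{equation}
\int_0^\infty wF\,ds=\int_0^\infty W(y)G(y)\,dy-\frac N2\iint k(-u,-v)\,d\nu(u)\,d\nu(v).
\end{equation}
Since $k\ge0$, we have $G(y)\ge e^{-y}\int k(y,-u)\,d\nu(u)$, with equality if the motion is uniform for $s\ge0$. Hence $\int wF\,ds\ge\frac N2E_\omega$, with equality on the trajectories of step (v). As $\mu\,d\tau=F\,ds/2\pi$, eq.~(\ref{main}) gives
\begin{equation}
\int_0^\infty w(a\tau/2)\,\mu(\tau)\,d\tau>-\frac{N}{4\pi}\,B_\omega ,
\label{general}
\end{equation}
and the right side is the infimum over trajectories.

For an interval of proper length $2L/a$, take $w=1$ on $[0,L]$ and zero beyond. Then
\begin{equation}
N=1-e^{-2L},\qquad d\omega_L(y)=\frac{e^{-y}+e^{y-2L}}{1-e^{-2L}}\,dy\quad(0\le y\le L).
\end{equation}
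Summing a geometric series shows that $\omega_L$ is the image of $\nu$ under the map $y\mapsto\operatorname{dist}(y,2L\mathbb Z)$. This map never increases $y$, and it is the identity on $[0,L]$. The corresponding function $h_L$ of eq.~(\ref{h}) therefore obeys
\begin{equation}
h_L(t)\ge h_\infty(t)\equiv\int\frac{d\nu(y)}{\sqrt{t+y}}-2D(\sqrt t\,),
\end{equation}
and tends to $h_\infty$ pointwise as $L\to\infty$. It follows that $NB_{\omega_L}\le\int_0^\infty(h_\infty)_-^2\,dt$. By dominated convergence, the left side tends to the right side in that limit. We conclude that
\begin{equation}
\int_{\tau_1}^{\tau_2}\mu\,d\tau>-C,\qquad
C=\frac1{4\pi}\int_0^\infty\Big[2D(\sqrt t\,)-\sqrt\pi\,e^t\operatorname{erfc}\sqrt t\,\Big]_+^2\,dt\approx0.0227,
\label{C}
\end{equation}
and that $C$ is optimal. This proves (D).

\section{Discussion}\label{six}

The formal positivity of the mass shift operator does not survive renormalization, and no special trajectory is needed to see this. Any episode of acceleration followed by uniform motion produces a negative shift. By eq.~(\ref{avg}) with $\kappa=0$, the negative contribution is always outweighed by an earlier positive one. The order is the reverse of that in the usual description of quantum interest \cite{fr}, where negative energy is borrowed first and repaid later.

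We can now say when the total mass $m+\mu$ can be negative, with $m>0$ the renormalized mass in uniform motion. By (C), it is positive on all trajectories if and only if
\begin{equation}
m\ge ca\approx a/133 .
\end{equation}
For a lighter mirror there are smooth trajectories on which it becomes negative. By (D), however, any proper time interval on which $m+\mu\le0$ is shorter than $C/m$. This is about $2.3\%$ of the Compton time $\hbar/m$, whatever the value of $a$. In particular, the shift cannot settle at a negative value. The system imagined in \cite{mass}, in which a mirror of negative mass is held on a uniformly accelerated trajectory, does not occur in this model. For static Casimir systems, positivity of the total mass has been argued on different grounds, namely an energy condition on the supports \cite{cm}.

Our trajectories are prescribed, as they would be by an external force. Those which we used to approach the bounds oscillate rapidly and reach ultrarelativistic speeds. The inequalities hold in particular for any solution of the backreaction equations of \cite{mass} which belongs to the class of Sec.~\ref{two}. We have not determined the best constants for such solutions, or for motions with a given maximal acceleration.

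\begin{thebibliography}{99}
\bibitem{jr} M.-T. Jaekel and S. Reynaud, Phys. Lett. A {\bf 180} (1993) 9, quant-ph/9801073.
\bibitem{bc} G. Barton and A. Calogeracos, Ann. Phys. (N.Y.) {\bf 238} (1995) 227.
\bibitem{mass} N. Nicolaevici, {\it Dynamical mass shift for a partially reflecting moving mirror}, quant-ph/9910118.
\bibitem{rad} N. Nicolaevici, Class. Quantum Grav. {\bf 18} (2001) 619, gr-qc/9910098.
\bibitem{hawking} N. Nicolaevici, Phys. Rev. D {\bf 80} (2009) 125003.
\bibitem{fgm} C. D. Fosco, A. Giraldo and F. D. Mazzitelli, {\it Dynamical Casimir effect for semitransparent mirrors}, arXiv:1704.07198.
\bibitem{at} L. A. Akopyan and D. A. Trunin, {\it Dynamical Casimir effect in nonlinear vibrating cavities}, arXiv:2012.02129.
\bibitem{ford} L. H. Ford, Proc. R. Soc. Lond. A {\bf 364} (1978) 227.
\bibitem{flanagan} \'E. \'E. Flanagan, Phys. Rev. D {\bf 56} (1997) 4922, gr-qc/9706006.
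\bibitem{fr} L. H. Ford and T. A. Roman, {\it The quantum interest conjecture}, gr-qc/9901074.
\bibitem{ft} C. J. Fewster and E. Teo, {\it Quantum inequalities and `quantum interest' as eigenvalue problems}, gr-qc/9908073.
\bibitem{as} M. Abramowitz and I. A. Stegun, {\it Handbook of Mathematical Functions} (Dover, New York, 1965), Ch.~7.
\bibitem{ds} P. D. Dragnev and E. B. Saff, J. Anal. Math. {\bf 72} (1997) 223.
\bibitem{sneddon} I. N. Sneddon, {\it Mixed Boundary Value Problems in Potential Theory} (North-Holland, Amsterdam, 1966).
\bibitem{young} L. C. Young, {\it Lectures on the Calculus of Variations and Optimal Control Theory} (Saunders, Philadelphia, 1969).
\bibitem{cm} B. Arderucio Costa and G. E. A. Matsas, {\it Can quantum mechanics breed negative masses?}, arXiv:2112.08881.
\end{thebibliography}

\end{document}
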